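# Two-Phase Khronon Theory with Modified Newtonian Dynamics in Galaxies and Exact ΛCDM Cosmology until Turnaround

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Khronon theory of Blanchet and Skordis gives modified Newtonian dynamics (MOND) in stationary galaxies, but it only approximates cold dark matter, at linear order and on large scales. We replace its kinetic term by a piecewise linear one with no adjustable parameter. We show that the resulting local theory (i) coincides exactly with general relativity plus a cosmological constant and dust, nonlinearly and without symmetry, until part of the dust has turned around; (ii) therefore has the cosmological perturbations of ΛCDM at every order and wavenumber; (iii) gives the Bekenstein–Milgrom equation in stationary systems, with no mass term and with a correction that decays as the inverse square of the age of the Universe. The two constants in the kinetic term are the smallest for which (i) holds. In the slow-motion limit, MOND is confined to regions with a free boundary that fill at most 18% of space. We also show that no kinetic function of the original form can approach exact dust while supporting a MOND halo.

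## 1 Introduction

Milgrom's MOND [1, 2] accounts for galactic rotation curves and the Tully–Fisher relation with one acceleration scale, $a_0\simeq1.2\times10^{-10}\,\mathrm{m/s^2}$. Cosmological data instead call for a pressureless component, the cold dark matter (CDM) of the ΛCDM model. An extension of general relativity (GR) that dispenses with dark matter must supply both behaviours.

The Aether-Scalar-Tensor theory [3] does so well enough to fit the cosmic microwave background (CMB). Blanchet and Skordis [4, 5], hereafter BS, obtained a simpler theory by adding a kinetic function $\mathcal K(Q)$ to the khronometric model of [6, 7], whose slow-motion limit was clarified by Flanagan [8]. Its nonlinear cosmological equations are given in [9]. In both theories the agreement with ΛCDM is approximate, and the term that provides it adds a mass term to the MOND equation [4, 10]. Dipolar dark matter [11] matches ΛCDM at first order in perturbations but not at second order [12]. Deffayet and Woodard [13] recently joined a dust-like cosmology to MOND in a nonlocal model, leaving open the transition between the regimes and the nonlinear clustering.

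The departure of the BS theory from ΛCDM need not be small. For the value $\mu^{-1}=22.3$ Mpc proposed in [4], the Khronon sound speed today cancels 83% of the Khronon's self-gravity at $k=0.1\,\mathrm{Mpc}^{-1}$. We show in section 4.4 that other choices of $\mathcal K(Q)$ can move this effect to smaller scales but cannot remove it.

Here we remove it by letting the kinetic term depend on the Khronon itself. The Khronon then has two phases, separated by a threshold density that falls with time. Below the threshold it is exactly dust, and above it the MOND term acts. We prove that expanding dust never reaches the threshold, so MOND can first appear only where matter is collapsing. We know of no earlier modified gravity theory with a MOND limit that has been shown to coincide with ΛCDM on an open set of nonlinear solutions.

Several ingredients are known. One branch of our kinetic term is mimetic dust [14, 15] and another is a cuscuton [16]. The idea of a medium that is CDM in cosmology and changes phase in galaxies appears in superfluid dark matter [17]. The threshold combines the spherical turnaround density [18] with its late-time limit [19].

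Section 2 gives the action and establishes the two phases. Section 3 treats the nonrelativistic limit. Section 4 proves the equivalence with ΛCDM, and section 5 examines the stability of halos. Section 6 discusses smoothing and the open problems.

We use the signature $(-+++)$, set $c=1$ and assume $\Lambda\ge0$. Numerical values are analytic estimates with $H_0=68\,\mathrm{km/s/Mpc}$, $\Omega_\Lambda=0.69$, a Khronon fraction $0.26$ and an age of $13.8$ Gyr.

## 2 Action and field equations

### 2.1 General definitions

The fields are the metric, the matter fields $\Psi$ and the Khronon $\tau>0$, whose level sets (the leaves) are spacelike. As in [4], define

$$Q=\sqrt{-\nabla^\mu\tau\nabla_\mu\tau},\qquad n_\mu=-\frac{\nabla_\mu\tau}{Q},\qquad q_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu ,$$

$$A_\mu=n^\nu\nabla_\nu n_\mu=-q_\mu{}^\nu\nabla_\nu\ln Q,\qquad \mathcal Y=A_\mu A^\mu,\qquad \Theta=\nabla_\mu n^\mu. \tag{2.1}$$

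We keep the BS function $\mathcal J(\mathcal Y)$, which we write as

$$\mathcal J=\Lambda-W,\qquad W=\mathcal Y-\frac{2}{3a_0}\mathcal Y^{3/2}+O(\mathcal Y^2). \tag{2.2}$$

The MOND function is $f(y)=1-W_{\mathcal Y}$, where $y=\sqrt{\mathcal Y}/a_0$. It behaves as $y$ for $y\ll1$ and tends to 1 for $y\gg1$. Our exact results use only $W=f=0$ at $\mathcal Y=0$, so they hold for every interpolating function.

### 2.2 Covariant action and field equations

We propose the action

$$S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\big[R-2\mathcal J(\mathcal Y)+2\mathcal K(Q,\tau)\big]+S_m[\Psi,g], \tag{2.3}$$

$$\boxed{\;\mathcal K=8\pi G\,\rho_*(\tau)\,\max(Q-1,0),\qquad \rho_*(\tau)=\frac{\Lambda}{4\pi G}+\frac{3\pi}{32\,G\,\tau^2}\;} \tag{2.4}$$

The BS parameters $\mu$ and $\lambda_D$ are gone and nothing replaces them. Today $\rho_*\simeq3.5\times10^{-26}\,\mathrm{kg/m^3}$, about 16 times the mean Khronon density.

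To vary the action, write $\mathcal K=\max_{0\le\lambda\le1}8\pi G\lambda\rho_*(Q-1)$ and set $\varrho=\lambda\rho_*$. The maximum condition is

$$\varrho=0\ \text{ if } Q<1,\qquad 0\le\varrho\le\rho_*\ \text{ if } Q=1,\qquad \varrho=\rho_*\ \text{ if } Q>1. \tag{2.5}$$

Varying the metric (appendix A) gives

$$G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G\,\big(T_{\mu\nu}+\rho_\tau n_\mu n_\nu+\Pi_{\mu\nu}\big), \tag{2.6}$$

$$\rho_\tau=\varrho+\frac{2\nabla_\mu[(1-f)A^\mu]-W}{8\pi G},\qquad 
\Pi_{\mu\nu}=\Big[\varrho\,(Q-1)+\frac{W}{8\pi G}\Big]q_{\mu\nu}-\frac{(1-f)A_\mu A_\nu}{4\pi G}. \tag{2.7}$$

The Khronon equation follows from these through the Bianchi identity and the matter equations. The field $\lambda$ adds nothing to that identity, because $(Q-1)\nabla_\mu\lambda=0$ by (2.5).

### 2.3 The two phases

Use $\tau$ as the time coordinate, so that the lapse is $N=1/Q$. The normal projection of (2.6) reads

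$$16\pi G\rho_\tau=\mathcal R+\Theta^2-K_{ij}K^{ij}-2\Lambda-16\pi G\,T_{\mu\nu}n^\mu n^\nu, \tag{2.8}$$

where $\mathcal R$ and $K_{ij}$ are the scalar and extrinsic curvatures of the leaf. Thus $\rho_\tau$ is fixed by the data on the leaf, independently of $N$. With $D_i$ the covariant derivative on the leaf, the first of (2.7) becomes an equation for the lapse:

$$\frac1N D_i\big[(1-f)D^iN\big]-\frac W2=4\pi G\,(\rho_\tau-\varrho). \tag{2.9}$$

Together with (2.5), this is an obstacle problem. We work in the usual regularity class for such problems [20]: $N$ has a Lipschitz gradient and is $C^2$ where $N\ne1$, and (2.9) holds almost everywhere. We take $\rho_\tau$ and $\Theta$ continuous.

**Rigidity of the dust phase.** *On a compact leaf where $\rho_\tau>0$, one has $Q\ge1$. If also $\rho_\tau<\rho_*$, then $Q=1$ on the whole leaf.*

To prove this, note that $f=W=0$ at a critical point of $N$. There (2.9) reduces to

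$$D^iD_iN=4\pi GN(\rho_\tau-\varrho). \tag{2.10}$$

If the maximum of $N$ exceeded 1, we would have $\varrho=0$ at that point, and (2.10) would give $\rho_\tau\le0$. If the minimum of $N$ were below 1, we would have $\varrho=\rho_*$ there, and (2.10) would give $\rho_\tau\ge\rho_*$. Both statements follow.

Where $Q=1$ on an open set, $A_\mu$, $W$ and $\Pi_{\mu\nu}$ vanish and $\rho_\tau=\varrho$. The field equations become

$$G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G\,(T_{\mu\nu}+\rho_\tau\nabla_\mu\tau\nabla_\nu\tau),\qquad \nabla^\mu\tau\nabla_\mu\tau=-1. \tag{2.11}$$

These are the Einstein equations with irrotational dust whose proper time is $\tau$. Conversely, any solution of (2.11) with $0\le\rho_\tau\le\rho_*$ solves (2.5)–(2.7) with $\varrho=\rho_\tau$.

We call $Q=1$ the *dust phase* and $Q>1$ the *MOND phase*. By (2.10), every bounded MOND region on a leaf contains a point where $\rho_\tau\ge\rho_*$. The phase is therefore set by the data and cannot be chosen freely.

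## 3 Nonrelativistic limit

### 3.1 Slow-motion equations

We use the expansion of [4, 8], with $g_{00}=-(1+2\phi)$, $g_{ij}=(1-2\psi)\delta_{ij}$ and $\tau=t+\sigma$. We count $\rho_*$ and $\Lambda/G$ at the same order as the matter density $\rho_m$. To leading order,

$$Q=1+h,\qquad h=\dot\sigma-\phi-\tfrac12|\nabla\sigma|^2,\qquad \mathbf A=-\nabla h,\qquad \mathbf v=-\nabla\sigma, \tag{3.1}$$

where $\mathbf v$ is the Khronon velocity.

The stress $\Pi_{ij}$ is smaller than the energy densities by two powers of the velocity. The spatial Einstein equations then give $\psi=\phi+\Lambda r^2/4$, as in GR, so lensing and dynamics measure the same mass. The remaining equations are

$$\Delta\phi=4\pi G(\rho_m+\rho_\tau)-\Lambda,\qquad \dot\rho_\tau+\nabla\!\cdot(\rho_\tau\mathbf v)=0,\qquad \frac{D\mathbf v}{Dt}=-\nabla\phi+\mathbf A, \tag{3.2}$$

$$\nabla\!\cdot[(1-f)\mathbf A]=4\pi G(\rho_\tau-\varrho). \tag{3.3}$$

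The Euler equation is the gradient of the definition of $h$, and (3.3) is the limit of (2.9). The continuity equation preserves $\rho_\tau>0$.

### 3.2 Stationary configurations

In the MOND phase, $4\pi G\varrho=\Lambda+3\pi^2/(8\tau^2)$. Take the divergence of the Euler equation and eliminate $\rho_\tau$ with (3.3). The cosmological constant cancels, leaving

$$\nabla\!\cdot(f\mathbf A)=4\pi G\rho_m+\frac{3\pi^2}{8\tau^2}+\nabla\!\cdot\frac{D\mathbf v}{Dt},\qquad \mathbf A=\nabla\phi+\frac{D\mathbf v}{Dt}. \tag{3.4}$$

Consider a stationary matter distribution with dynamical time $t_d$. As $t_d/\tau\to0$, the equations are solved by $\mathbf v=0$ and $h=h_0-\phi$, with $h_0$ a constant, wherever $h>0$. The potential obeys exactly the Bekenstein–Milgrom equation [2],

$$\nabla\!\cdot\Big[f\Big(\frac{|\nabla\phi|}{a_0}\Big)\nabla\phi\Big]=4\pi G\rho_m. \tag{3.5}$$

There is no mass term. In contrast with the BS theory, the force does not depend on the additive constant in $\phi$.

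At finite age we expand in $\epsilon=t_d/\tau$, in a region where $\rho_\tau>0$. The uniform source in (3.4) is of order $\epsilon^2$. Its time dependence induces $\mathbf v=O(\epsilon^3)$ through the continuity equation, so $D\mathbf v/Dt=O(\epsilon^4)$. The leading correction is thus the addition of $3\pi^2/(8\tau^2)$ to the right side of (3.5).

Around a mass $M$ in the deep MOND regime, the circular velocity becomes

$$v_c^4=GMa_0\Big[1+\frac{r^3}{r_*^3}\Big],\qquad r_*=\Big(\frac{8GM\tau^2}{\pi^2}\Big)^{1/3}. \tag{3.6}$$

For $M=10^{11}M_\odot$ today, $r_*\simeq410$ kpc. The change in $v_c$ is 0.4% at 100 kpc and 3% at 200 kpc.

At high accelerations, take $\mathcal J$ to approach a constant, as in [4]. Equation (2.6) is then that of GR with a cosmological constant and an extra source of order $\rho_*Q$. This source is negligible in the Solar System and in binary pulsars, so the BS argument for recovering GR is unchanged.

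### 3.3 Confinement of the MOND phase

Consider a periodic box of Newtonian cosmology with $\rho_\tau>0$ and mean density $\bar\rho_\tau$. The argument of section 2.3 gives $h\ge0$. Hence both $h$ and $\nabla h$ vanish on the boundary of the MOND set $\{h>0\}$. Three properties follow.

**Volume.** Integrating (3.3) over the box gives $\int\rho_\tau=\int\varrho\ge\rho_*\mathrm{Vol}\{h>0\}$. The MOND phase thus fills a fraction at most $\bar\rho_\tau/\rho_*$ of space. By (4.2) below, this never exceeds $16/(9\pi^2)\simeq18\%$. Today it is about 6%.

**Net force.** Let $\Omega$ be a bounded component of the MOND set. Since $\mathbf A$ is a gradient, $\partial_iW=2(1-f)A_j\partial_jA_i$. With (3.3), this gives

$$\rho_\tau A_i=-\partial_j\Pi_{ij},\qquad \Pi_{ij}=\Big(\rho_*h+\frac W{8\pi G}\Big)\delta_{ij}-\frac{(1-f)A_iA_j}{4\pi G}. \tag{3.7}$$

This stress is symmetric and Lipschitz, and it vanishes on $\partial\Omega$. The total nongravitational force and torque on $\Omega$ are therefore zero. Integrating (3.3) over $\Omega$ also shows that its mean Khronon density is exactly $\rho_*$.

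**Range.** Suppose $h(\mathbf x_0)>0$, and $\rho_\tau\le\rho_1<\rho_*$ in the ball of radius $d$ about $\mathbf x_0$. Define

$$B_{ij}=\frac{\partial[(1-f)A_i]}{\partial A_j}, \tag{3.8}$$

whose eigenvalues are $1-f$ (twice) and $1-(yf)'$. They lie in $[0,1]$ at low accelerations. Assume that this holds for $|\mathbf A|\le4\pi G\rho_*d/3$, which today is about $2\times10^{-3}a_0\,(d/\mathrm{Mpc})$. Then

$$d^2\le\frac{3\,\max h}{2\pi G(\rho_*-\rho_1)}. \tag{3.9}$$

The proof is the standard nondegeneracy argument [20]. Where $h>0$ in the ball, (3.3) gives $B_{ij}\partial_i\partial_jh\ge4\pi G(\rho_*-\rho_1)$. Choose $0<b<2\pi G(\rho_*-\rho_1)/3$ and let $u=h-b|\mathbf x-\mathbf x_0|^2$.

The maximum of $u$ on the closed ball is positive, so it is attained where $h>0$. At an interior maximum, $|\mathbf A|\le2bd$ and $B_{ij}\partial_i\partial_jh\le6b$, which is a contradiction. The maximum is therefore on the sphere, where $h>bd^2$. Letting $b$ increase to its upper limit gives (3.9).

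Farther than this distance from all points with $\rho_\tau>\rho_1$, the Khronon is exactly dust.

### 3.4 Spherical solutions across the phase boundary

Let $m(r)$ and $M(r)$ be the Khronon and matter masses within radius $r$. Suppose that the mean density $3m/(4\pi r^3)$ exceeds $\rho_*$ for $r<R$ and equals it at $R$, and that $0<\rho_\tau<\rho_*$ for $r>R$. Then (3.3) is solved by $h=0$ outside $R$ and, inside, by

$$(1-f)A=\frac{Gm}{r^2}-\frac{4\pi G}{3}\rho_*r,\qquad h=\int_r^RA\,dr, \tag{3.10}$$

provided the first equation has a continuous root with $A(R)=0$. Each shell keeps its value of $m$ until shells cross, and moves according to

$$\ddot r=\begin{cases}-\dfrac{G(m+M)}{r^2}+\dfrac{\Lambda r}{3}, & r\ge R,\\[2mm] fA-\dfrac{GM}{r^2}-\dfrac{\pi^2r}{8\tau^2}, & r<R.\end{cases} \tag{3.11}$$

Outside $R$, this is the ΛCDM equation. Inside, a shell is accelerated by the amount by which Milgrom's law $fA=GM/r^2$ fails, apart from the age correction. One may place the inner shells at rest on the MOND profile and the distant ones in a homogeneous flow with the correct enclosed mass. This embeds a MOND halo in an exactly homogeneous exterior, for as long as the stated conditions persist.

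The onset of the MOND phase can be followed explicitly. Take $\Lambda=M=0$ and neglect $fA\simeq A^2/a_0$, which is small near the threshold. Let the shells leave the origin at $\tau=0$ and turn around at radius $r_1(m)$ and time $\tau_1(m)$, with $\tau_1$ increasing in $m$. Each reaches the mean density $\rho_*$ exactly at turnaround. It then follows

$$r=r_1\sqrt s\,\Big[\cos(\nu\ln s)-\frac{\sin(\nu\ln s)}{2\nu}\Big],\qquad s=\frac{\tau}{\tau_1},\qquad \nu^2=\frac{\pi^2}{8}-\frac14. \tag{3.12}$$

Position, velocity and acceleration are continuous at $s=1$. Before and after that moment, the ratio of mean density to $\rho_*$ is an increasing function of $s$ alone. The shells therefore stay ordered, and the conditions leading to (3.10) hold during the contraction. The solution passes regularly from pure dust to a growing MOND region.

## 4 Cosmology

### 4.1 Homogeneous background

Consider a spatially flat or open Friedmann–Lemaître–Robertson–Walker (FLRW) solution, with nonnegative matter density and $\bar\rho_\tau>0$. Here $A_\mu=0$ and $\bar\rho_\tau=\varrho$, which excludes $Q<1$.

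If $Q>1$ on some interval, the Khronon has density $\rho_*$ and pressure $\rho_*(Q-1)$. Its conservation law and the Friedmann equation would then give, respectively,

$$0<H=-\frac{1}{3\rho_*}\frac{d\rho_*}{d\tau}\le\frac{2}{3\tau},\qquad H^2\ge\frac{8\pi G\rho_*}{3}\ge\frac{\pi^2}{4\tau^2}. \tag{4.1}$$

These are incompatible. Every such solution thus has $Q=1$ and is exactly a ΛCDM model.

Conversely, take an expanding flat or open ΛCDM model, with $\tau$ the time since the Big Bang. Integrating $H^2\ge8\pi G\bar\rho_\tau/3$ with $\bar\rho_\tau\propto a^{-3}$ gives

$$6\pi G\bar\rho_\tau\tau^2\le1,\qquad\text{hence}\qquad\frac{\bar\rho_\tau}{\rho_*}\le\frac{16}{9\pi^2}. \tag{4.2}$$

The model lies strictly inside the dust phase at all times, whatever its Khronon abundance.

### 4.2 Nonlinear solutions without symmetry

Let ordinary matter obey the strong energy condition, as baryons, photons and neutrinos do. On an initial leaf $\tau=\tau_i$, assume

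$$0<6\pi G\rho_\tau\tau_i^2\le1. \tag{4.3}$$

This requires no fine tuning. In the radiation era the background value of the middle term is $\tfrac9{16}\bar\rho_\tau/\bar\rho_{\rm tot}\ll1$. We also assume that the fields in the dust phase are smooth enough for the Raychaudhuri equation to apply.

**Density bound.** *In any solution of (2.11) satisfying (4.3), $\rho_\tau<\rho_*$ at every later point where $\Theta\ge0$.*

The argument is a variant of the collapse theorem of Bertschinger and Jain [21]. Let the point have time $\tau_1$ and density $\rho_1$. Along its dust worldline set $\ell=(\rho_1/\rho_\tau)^{1/3}$, so that $\ell(\tau_1)=1$ and, by mass conservation, $\Theta=3\dot\ell/\ell$. The flow is geodesic and irrotational. Shear and ordinary matter both enter the Raychaudhuri equation with the focusing sign, so

$$\ddot\ell\le-\frac{4\pi G\rho_1}{3\ell^2}+\frac{\Lambda\ell}{3}. \tag{4.4}$$

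Put $\Gamma=(4\pi G\rho_1-\Lambda)/3$. If $\Gamma\le0$, the bound is immediate. If $\Gamma>0$, then $\ddot\ell<0$ near $\tau_1$, and $\ddot\ell\le-\Gamma/\ell^2$ wherever $\ell\le1$.

Since $\dot\ell(\tau_1)\ge0$, concavity gives $\ell<1$ and $\dot\ell>0$ at all earlier times. Multiplying by $\dot\ell$ and integrating up to $\tau_1$ yields $\dot\ell^2\ge2\Gamma(1/\ell-1)$. Therefore

$$\tau_1-\tau_i\le\frac1{\sqrt{2\Gamma}}\int_{\ell_i}^1\sqrt{\frac{\ell}{1-\ell}}\,d\ell. \tag{4.5}$$

From (4.3) and $6\pi G\rho_1\ge9\Gamma/2$ we also have

$$\tau_i\le\frac{\ell_i^{3/2}}{\sqrt{6\pi G\rho_1}}\le\frac{1}{\sqrt{2\Gamma}}\,\frac{2\ell_i^{3/2}}{3}<\frac1{\sqrt{2\Gamma}}\int_0^{\ell_i}\sqrt{\frac{\ell}{1-\ell}}\,d\ell. \tag{4.6}$$

The integral over $[0,1]$ equals $\pi/2$. Adding (4.5) and (4.6) gives $\Gamma<\pi^2/(8\tau_1^2)$, which is the statement $\rho_1<\rho_*(\tau_1)$.

We can now state the main result.

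**Equivalence with ΛCDM.** *Consider a solution of the theory (2.3) with compact leaves and initial data obeying (4.3). It satisfies the Einstein–dust equations (2.11) exactly, up to the first leaf on which $\rho_\tau$ reaches $\rho_*$. The threshold can first be reached only at a point where the dust is already contracting. Conversely, every solution of (2.11) obeying (4.3) solves the theory in a neighbourhood of each later point where $\Theta\ge0$.*

Indeed, (4.3) implies $0<\rho_\tau<\rho_*$ on the initial leaf. By continuity and compactness these inequalities persist on a maximal interval $[\tau_i,\tau_2)$. Rigidity gives $Q=1$ on that interval, so (2.11) holds.

Suppose the solution extends to $\tau_2$. Mass conservation with bounded $\Theta$ keeps $\rho_\tau$ positive there. Hence $\rho_\tau=\rho_*$ at some point of that leaf, and the density bound forces $\Theta<0$ at that point. The converse follows from the density bound and the converse stated below (2.11).

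Neither constant in (2.4) can be lowered.

- A closed dust universe with $\Lambda\tau^2\to0$ has $\rho_\tau\tau^2\to3\pi/(32G)$ at maximum expansion. It meets (4.3) after an arbitrarily small shift of the origin of $\tau$.
- The Einstein static universe has $\Theta=0$ and $\rho_\tau=\Lambda/(4\pi G)$ for arbitrarily large $\tau$. It meets (4.3) if $\tau_i$ is small enough.

This optimality matters because $\rho_*$ also sets the correction to MOND in (3.4).

### 4.3 Perturbations

By (4.2), the dust phase contains all periodic configurations whose density contrast, on the Khronon leaves, satisfies

$$-1<\delta_\tau<\frac{9\pi^2}{16}-1\simeq4.55. \tag{4.7}$$

The equations of the two theories are identical on this open set. Their perturbative expansions about FLRW therefore agree at every order and wavenumber, for the usual irrotational CDM initial data.

In particular, the equation of state, sound speed and viscosity of the Khronon vanish identically. The primary CMB spectra, the linear matter power spectrum and all higher-order perturbation kernels are those of ΛCDM. No new fit to the data is needed to establish this.

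### 4.4 Why the kinetic term must depend on the Khronon

Consider the BS class, with any smooth $\mathcal K(Q)$ having positive adiabatic sound speed squared $c_{\rm ad}^2$ and equation of state $w\ge0$. The following relations are derived in [4]:

$$\bar\rho(Q)=\frac{Q\mathcal K_Q-\mathcal K}{8\pi G},\qquad \frac{d\ln\bar Q}{d\ln a}=-3c_{\rm ad}^2,\qquad c_s^2=\frac{c_{\rm ad}^2}{1+k^2/k_J^2}, \tag{4.8}$$

where $k_J^2=4\pi Ga^2\bar\rho(1+w)/c_{\rm ad}^2$. Inside the horizon, with $w,c_s^2\ll1$, the fluid equations of [4] give

$$\ddot\delta_\tau+2H\dot\delta_\tau=4\pi G\Big[\bar\rho_m\delta_m+\frac{\bar\rho\,\delta_\tau}{1+k^2/k_J^2}\Big]. \tag{4.9}$$

For the quadratic and DBI functions, $k_J\simeq a\mu$ at late times. With $\mu^{-1}=22.3$ Mpc and $k=0.1\,\mathrm{Mpc}^{-1}$, the last term today is 0.17 of its ΛCDM value.

Now take a stationary galaxy, in which $Q\propto e^{-\phi}$. Equation (2.9) holds with $\varrho$ replaced by the increasing function $\bar\rho(Q)$. This function is therefore an extra source in the MOND equation.

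Let the potential drop by $\Delta\phi$ from an outer radius to an inner one. Suppose that $Q$ at the outer radius is at least its present background value $\bar Q_0$. By (2.10), this is automatic for an isolated structure whose Khronon density is nowhere below the cosmic mean $\bar\rho_0$.

Within the inner radius we then have $Q\ge\bar Q_0e^{\Delta\phi}$. Let $z_1$ be the redshift at which the background had this value. Equation (4.8) gives

$$\Delta\phi=3\int_0^{z_1}c_{\rm ad}^2\,d\ln(1+z). \tag{4.10}$$

The extra source within the inner radius is at least $\bar\rho_0(1+z_1)^3$. If the rotation curve tolerates at most $\rho_{\max}$, it follows that

$$\max_{0\le z\le z_1}c_{\rm ad}^2\ \ge\ \frac{\Delta\phi}{\ln(\rho_{\max}/\bar\rho_0)},\qquad (1+z_1)^3\le\frac{\rho_{\max}}{\bar\rho_0}. \tag{4.11}$$

This bound does not depend on $\mathcal K$, so the limit of exact dust cannot be approached within the BS class.

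For example, a rotation curve flat at 200 km/s between 20 and 200 kpc has $\Delta\phi\simeq10^{-6}$. Requiring less than $10^{11}M_\odot$ of extra mass inside 20 kpc gives $\rho_{\max}\simeq9\times10^4\bar\rho_0$. Then $c_{\rm ad}^2\gtrsim9\times10^{-8}$ and $k_J\lesssim3\,\mathrm{Mpc}^{-1}$ at some $z<45$.

The obstruction arises because one function describes both the galaxy today and the Universe at $z_1$. The dependence on $\tau$ in (2.4) breaks that link.

## 5 Linear stability of stationary halos

In the dust phase the perturbations are those of GR with dust of positive density. There are two luminal tensor modes and one dust mode, and the latter has the usual gravitational growth.

In the MOND phase, consider a stationary solution of section 3.2 with $t_d/\tau\to0$ and the matter held fixed. Restrict to a region $\Omega$ where $h>0$, $\rho_\tau>0$ and $0<B\le\beta\le1$, with $B$ given by (3.8) and $\beta$ a constant. The positivity of $\rho_\tau$ and $B$ is the condition found in [8]. Since $\varrho=\rho_*$ is not perturbed,

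$$\delta\dot\rho=-\nabla\!\cdot(\rho_\tau\delta\mathbf v),\qquad \delta\dot{\mathbf v}=-\nabla(\delta\phi+\delta h),\qquad \Delta\delta\phi=-\nabla\!\cdot(B\nabla\delta h)=4\pi G\,\delta\rho. \tag{5.1}$$

Let $\delta\mathbf v$ and $B\nabla\delta h$ have no normal component on $\partial\Omega$, and let $\delta\phi$ be the free-space potential of $\delta\rho$. Integration by parts shows that the energy

$$E=\frac12\int_\Omega\rho_\tau|\delta\mathbf v|^2+\frac1{8\pi G}\Big[\int_\Omega\nabla\delta h\cdot B\nabla\delta h-\int_{\mathbb R^3}|\nabla\delta\phi|^2\Big] \tag{5.2}$$

is conserved. The last of (5.1) gives $\int_{\mathbb R^3}|\nabla\delta\phi|^2=-\int_\Omega\nabla\delta\phi\cdot B\nabla\delta h$. The Cauchy–Schwarz inequality then implies

$$E\ge\frac12\int_\Omega\rho_\tau|\delta\mathbf v|^2+\frac{1-\beta}{8\pi G}\int_\Omega\nabla\delta h\cdot B\nabla\delta h\ \ge0. \tag{5.3}$$

This excludes exponentially growing modes, however large $\Omega$ is.

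For comparison, a BS mass term would give the local dispersion relation

$$\omega^2=4\pi G\rho_\tau\,\frac{(1-\alpha)k^2-\mu^2}{\alpha k^2+\mu^2},\qquad \alpha=\hat k^iB_{ij}\hat k^j. \tag{5.4}$$

The same fraction makes the Hamiltonian of [4] negative at long wavelengths. Here $\mu=0$, and that instability is absent.

## 6 Discussions

### 6.1 Smoothing the kinetic term

The corner in (2.4) makes the equivalence with ΛCDM exact, but the compatibility with MOND does not rely on it. For a small dimensionless $\eta$, consider

$$\mathcal K_\eta=8\pi G\rho_*\,\eta\,\ln\big(1+e^{(Q-1)/\eta}\big). \tag{6.1}$$

Now $\lambda=(1+e^{-(Q-1)/\eta})^{-1}$ and $\mathcal K_Q/(Q\mathcal K_{QQ})=\eta/[Q(1-\lambda)]$. On the background $\lambda\simeq\bar\rho_\tau/\rho_*\le0.18$, so this squared sound speed and the equation of state are both $O(\eta)$. In a galaxy, $\lambda$ differs from 1 by about $e^{-h/\eta}$.

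Decreasing $\eta$ thus improves the cosmology while leaving the MOND equation intact. Equation (4.11) forbids this for any function of $Q$ alone.

### 6.2 What remains open

The exact equivalence holds until the first MOND region appears, which for a CDM spectrum happens early on small scales. Afterwards, section 3.3 shows that these regions have finite range and that bounded ones feel no net nongravitational force. This suggests that they act on large scales like CDM halos. We have not proved such a coarse-grained statement, and it will affect nonlinear clustering and lensing.

As in [4], MOND is obtained for stationary systems. The stationary solution describes only the interior of a MOND region, since the Khronon falls freely at its edge. Equation (3.11) contains no damping, and we have not shown that cosmological initial data relax to stationary halos. Shell crossing and well-posedness in the presence of both phases also remain open.

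We have not changed $\mathcal J$. If it tends to a constant at high accelerations, the condition $B>0$ must fail at some accelerations [8], and section 5 does not apply there.

Finally, (3.6) predicts a rise of the circular velocity as $r$ approaches $r_*$, where stationarity also fails. Galaxy–galaxy lensing, used in [10] to constrain the mass term, could test this.

## 7 Conclusion

Replacing the kinetic term of the BS theory by (2.4) gives a local theory of the metric and the Khronon, with no new parameter and the following properties:

1. Its flat and open FLRW solutions with positive Khronon density are exactly ΛCDM.
2. Its inhomogeneous solutions are exactly ΛCDM until some of the dust has turned around. Its perturbation theory is that of ΛCDM at all orders and wavenumbers.
3. Stationary systems obey the Bekenstein–Milgrom equation, with no mass term and with corrections of order $(t_d/\tau)^2$.
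4. In the slow-motion limit, the MOND phase has finite range and fills at most 18% of space.
5. The long-wavelength instability due to the mass term is absent.

The next step is to follow the collapse through shell crossing and determine whether the stationary halos form.

## A Formulation in adapted coordinates

With $t=\tau$, we have $Q=1/N$ and $A_i=D_i\ln N$. Up to a boundary term, the gravitational part of (2.3) is

$$S_g=\frac1{16\pi G}\int dt\,d^3x\,\sqrt q\,\Big[N\big(\mathcal R+K_{ij}K^{ij}-\Theta^2-2\Lambda+2W\big)+16\pi G\varrho\,(1-N)\Big], \tag{A.1}$$

where $K_{ij}=(\dot q_{ij}-D_iN_j-D_jN_i)/(2N)$. The terms added to GR contain neither $\dot q_{ij}$ nor the shift. The canonical momenta and the momentum constraint are therefore those of GR, and the Khronon carries no energy flux relative to $n^\mu$.

Using $W_{\mathcal Y}=1-f$ and $\delta A_i=D_i(\delta N/N)$, we find

$$\frac1{\sqrt q}\frac{\delta}{\delta N}\int\sqrt q\,NW=W-\frac2N D_i\big[(1-f)D^iN\big]. \tag{A.2}$$

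The lapse variation of the total action then gives (2.9), with $\rho_\tau$ defined by (2.8). For any vector $V^\mu$ tangent to the leaves, $\nabla_\mu V^\mu=N^{-1}D_i(NV^i)$. This turns (2.9) into the first of (2.7).

Varying the added terms with respect to $q_{ij}$ gives

$$\Pi^{ij}=\Big[\varrho\Big(\frac1N-1\Big)+\frac W{8\pi G}\Big]q^{ij}-\frac{(1-f)A^iA^j}{4\pi G}, \tag{A.3}$$

which is the second of (2.7).
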